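# Separating Tarski fixed points from CLS and UEOPL at every scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding a Tarski fixed point in a $k$-dimensional grid of width $n$ lies in CLS $=$ PPAD $\cap$ PLS, has quasi-polynomial complexity, and is hard for UEOPL under subexponential reductions. This suggests that the problem is a scaled-down copy of one of these classes. We show that, in the black-box model, it is not. First, every Turing reduction from the CLS-complete problem EOPL on $m$-bit instances to Tarski has complexity $2^{\Omega(m)}$. Second, for $n\ge 2^k$, every Turing reduction from Tarski to UEOPL has complexity $(\log n)^{\Omega(\log k)}$, even if the function is promised to be order preserving with a unique fixed point. In both cases the bound has the same form as the best possible query lower bound with no oracle at all.

## 1 Introduction

By Tarski's theorem, an order preserving map from a complete lattice to itself has a fixed point [Tar55]. The problem Tarski asks for such a point when the lattice is a $k$-dimensional grid of width $n$. It is equivalent to finding a pure equilibrium of a supermodular game, and several kinds of stochastic game reduce to it [EPRY20].

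The number of queries needed is now known to be quasi-polynomial. Dang, Qi, and Ye gave an $O(\log^k n)$ algorithm [DQY20], and Fearnley, Pálvölgyi, and Savani showed that it is not optimal [FPS22]. After further improvements [CL22, CLY26], Chen et al. proved an upper bound of $O(5^k(\log n)^{\lceil\log k\rceil})$ and a lower bound of $(\log n/\operatorname{polylog}k)^{\Omega(\log k)}$ [CGLRY26]. There is also an algorithm that runs in time $(\log n)^{O(\log^2k)}$ [CGLY26].

Much less is known about the complexity class of the problem. It lies in PPAD $\cap$ PLS [EPRY20], which equals CLS and has End of Potential Line (EOPL) as a complete problem [FGHS23, GHJ+22a]. Fearnley, Pálvölgyi, and Savani asked whether Tarski is complete for this class, or lies in a smaller class such as the one defined by Unique End of Potential Line (UEOPL). The quasi-polynomial algorithm makes completeness under polynomial reductions unlikely, but Tarski could still be one of these problems shrunk to quasi-polynomial difficulty. Batziou et al. gave a result in this direction: UEOPL with $m$-bit potentials reduces to Tarski in time $2^{O(\sqrt m)}$ times a polynomial [BFHS26]. It is natural to ask whether their reduction extends to EOPL, and whether it can be reversed.

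**Our contribution.** We answer both questions negatively for deterministic black-box reductions, even when the reduction makes many adaptive calls.

- Every reduction from EOPL on $m$ bits to Tarski has complexity $2^{\Omega(m)}$ (Theorem 8). The same follows for the standard complete problems of PPAD and PLS. The quasi-polynomial algorithm only gives $2^{\Omega(m^{1/3})}$ here, and no comparison of query complexities can give more than $2^{O(\sqrt m)}$.
- Every reduction from Tarski to UEOPL has complexity $(\log n)^{\Omega(\log k)}$ when $n\ge2^k$ (Theorem 17). For fixed $k$, the exponent is within a constant factor of what [CGLRY26] achieves with no oracle.

It follows that Tarski is not equivalent to any rescaling of these problems (Corollary 18).

The first result builds on the inner problem of [FPS22], which asks only for a point in the up set or the down set. In the recursion for this problem, each call influences later calls through a single bit. We show that an adversary for EOPL can afford to skip all but three of the calls at each level. Its cost then grows additively with the dimension, rather than multiplicatively.

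The second result comes from the observation that majority is an order preserving function. Tarski can therefore follow a line in which every step is computed three times and one of the three computations may be corrupted. We prove that a call to UEOPL advances such a line by at most one step.

**Related work.** Chen, Li, and Yannakakis showed that promising a unique fixed point does not change the query complexity of Tarski [CLY23]. Their simulation keeps state between queries, so it is not a reduction in our sense. Fearnley and Savani showed that the problem lies in UEOPL if every slice has a unique fixed point [FS24]. Fleming et al. showed that EOPL is hard relative to a random oracle, while UEOPL can be solved there with polynomially many queries [FGG+26]. This separates the two classes, but does not locate Tarski. See [GHJ+22b] for other black-box separations of total search problems.

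We use several earlier ideas. Lemma 5 is the classical argument relating certificates to decision trees [BI87, Tar89]. Lemma 13 uses conditional resampling in the style of [IR89]. Nesting a binary search at a constant factor in the dimension is due to [CGLRY26], and using nested binary search to follow a line is due to [FGMS20, BFHS26]. Lemmas 10 and 11 are self-contained versions of these last two constructions.

## 2 Preliminaries

**Lattices.** Let $L=\{0,\dots,n-1\}^k$, with the coordinatewise order $\preceq$, join $\vee$, and meet $\wedge$. We write $e_i$ for the $i$th unit vector, and $L_{a,b}=\{x: a\preceq x\preceq b\}$ for a *sub-instance*. Logarithms are in base two.

**Definition 1 (Tarski).** Given $f:L\to L$, find one of the following.

- (T1) A point $x$ with $f(x)=x$.
- (T2) Points $x\preceq y$ with $f(x)\not\preceq f(y)$.

The *size* of the instance is $k\lceil\log n\rceil$, where $n\ge2$.

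**The up and down sets.** Let $\mathrm{Up}(f)=\{x:x\preceq f(x)\}$ and $\mathrm{Down}(f)=\{x:f(x)\preceq x\}$. A *slice* $s$ fixes some dimensions and leaves the others *free*, and $L_s$ is its set of points. The set $\mathrm{Up}(f_s)$ contains each $x\in L_s$ with $x_i\le f(x)_i$ for all free $i$. The set $\mathrm{Down}(f_s)$ is defined symmetrically.

**Line problems.** The following problems are from [FGMS20].

**Definition 2 (EOPL and UEOPL).** An instance of *size* $m$ consists of $S,P:\{0,1\}^m\to\{0,1\}^m$ and $V:\{0,1\}^m\to\{0,\dots,2^m-1\}$, with $P(0)=0\ne S(0)$ and $V(0)=0$. EOPL asks for one of the following.

- (E1) A point $x$ with $P(S(x))\ne x$, or with $S(P(x))\ne x\ne0$.
- (E2) A point $x$ with $S(x)\ne x$, $P(S(x))=x$, and $V(S(x))\le V(x)$.

UEOPL also accepts a third type of solution.

- (U) Points $x\ne y$ with $S(x)\ne x$ and $S(y)\ne y$, such that $V(x)=V(y)$ or $V(x)<V(y)<V(S(x))$.

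**Black-box reductions.** The input to a problem is an assignment to variables, and a query reads one variable. For the problems above, the variables are the function values.

A *reduction of complexity $q$* from $X$ to $Y$ is a decision tree of depth at most $q$ with two kinds of internal node. A *query node* reads a variable. An *oracle node* specifies an instance of $Y$ of size at most $q$, in which each function value is computed from the input by a decision tree of depth at most $q$. It has one child for each possible solution. The conditions at $0$ in Definition 2 are hard-wired into the trees. The reduction must reach a leaf labelled with a solution of $X$, whichever valid solutions the oracle returns.

This models a Turing reduction that runs in time $q$ and accesses its input only through oracle gates.

Two partial assignments are *consistent* if they agree on their common variables. A partial assignment *determines* a decision tree if it contains one of its branches. It *shows* a statement if it determines the function values that verify the statement.

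## 3 EOPL Does Not Reduce to Tarski

We give an adversary that builds an EOPL instance piece by piece. It answers each call to Tarski without revealing the end of any line.

**Pictures.** Let $N=2^{\lfloor m/2\rfloor-1}$. We read an $m$-bit string as a pair $(t,u)$ with $0\le u<N$, and call $t$ its *layer*. There are more than $2N$ layers. We fix $V(t,u)=t$, so the variables are the values of $S$ and $P$. The *trunk* is the path $(0,0)\to(1,0)\to\dots\to(N,0)$.

**Definition 3 (Picture).** A *picture* consists of a set of edges and a set of *isolated* vertices. Each edge goes from one layer to the next. The edges include the trunk and form vertex-disjoint paths, and no isolated vertex lies on an edge.

We view a picture as a partial assignment. An edge $x\to y$ assigns $S(x)=y$ and $P(y)=x$. An isolated vertex $x$ assigns $S(x)=P(x)=x$. We also assign $P(0)=0$.

The *size* of a picture is its number of isolated vertices and non-trunk edges. Its *radius* is the largest value of $|t-N|$ over the layers $t$ that are touched by non-trunk edges, or $0$ if there are none. Its *norm* $\|\rho\|$ is the larger of its size and its radius. A picture of size $q$ assigns at most $2q$ variables beyond those assigned by every picture.

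The next lemma, proved in Appendix A, lists the properties that we need.

**Lemma 4.**

- (P1) *The union of two consistent pictures is a picture. Its size is at most the sum of their sizes, and its radius is the larger of their radii.*
- (P2) *If $\|\rho\|\le N-2$, then any given variable is assigned by some picture $\rho'\supseteq\rho$ with $\|\rho'\|\le\|\rho\|+1$.*
- (P3) *If $\rho$ determines a tree of depth $q$, then so does some picture of size at most $q$ contained in $\rho$.*

Property (P1) is where EOPL differs from UEOPL. The union of two pictures may contain two parallel lines, and for EOPL this is not a solution.

**Killing a family.** A family of pictures is *dead under* $\tau$ if none of its members is consistent with $\tau$. A dead family stays dead when $\tau$ is extended.

**Lemma 5.** *Let $\mathcal A$ and $\mathcal B$ be families of pictures of size at most $\alpha$ and $\beta$, respectively, and let $\|\tau\|+4\alpha\beta<N$. Suppose that no $A\in\mathcal A$ and $B\in\mathcal B$ are consistent both with each other and with $\tau$. Then one of the families is dead under some $\tau'\supseteq\tau$ with $\|\tau'\|\le\|\tau\|+4\alpha\beta$.*

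*Proof.* While neither family is dead, choose $A\in\mathcal A$ consistent with the current picture, and use (P2) to assign all variables of $A$. The values need not agree with $A$. This increases the norm by at most $2\alpha$.

Any $B\in\mathcal B$ that was consistent with the current picture disagrees with $A$ on some variable. That variable was unassigned, so the round assigns a new variable of $B$. After $2\beta$ rounds, any $B$ that is still consistent with the current picture has all its variables assigned. It is then consistent with every possible choice of $A$, which contradicts the hypothesis. So there are at most $2\beta$ rounds. ∎

**The inner problem.** Fix a Tarski instance $f$ of size at most $q$, given by trees of depth at most $q$. Fix a picture $\rho$ such that $K:=\|\rho\|+30q^5<N$. Call a picture *legal* if it contains $\rho$ and has norm at most $K$.

We will find a legal picture that shows a solution of $f$. If some legal picture shows a solution of type (T2) then we are done, so we assume the following.

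> (M) If a legal picture determines $f(x)$ and $f(y)$, where $x\preceq y$, then $f(x)\preceq f(y)$.

**Definition 6 (Witness).** Let $s$ be a slice that meets $L_{a,b}$, let $i$ be a dimension that is not free in $s$, and let $\theta$ be an integer. A *witness for $(s,i,\theta)$* is a point $x\in L_s\cap L_{a,b}$ such that either

- $x\in\mathrm{Up}(f_s)$ and $f(x)_i\ge\theta$, or
- $x\in\mathrm{Down}(f_s)$ and $f(x)_i<\theta$.

This is the inner problem of [FPS22], in the form used in [CL22].

Let $h$ be a free dimension of $s$, and let $s[t]$ be the slice obtained from $s$ by fixing dimension $h$ to $t$. We will use the following observation twice.

> (O) Let $a_h\le t<b_h$, and suppose that a legal picture shows that $x$ is a witness for $(s[t+1],h,t+1)$. Then either it shows that $x\in\mathrm{Up}(f_s)$, or every legal extension that determines $f(x-e_h)$ shows that $x-e_h\in\mathrm{Down}(f_s)$.

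Indeed, in the second case of Definition 6, $f(x)$ is at most $x-e_h$ in every free dimension of $s$. By (M) we also have $f(x-e_h)\preceq f(x)$.

**Lemma 7.** *Let $\delta=26q^3$. Let $\sigma$ be a legal picture that shows $a\in\mathrm{Up}(f)$ and $b\in\mathrm{Down}(f)$, where $a\preceq b$. Let $s$ be a slice that meets $L_{a,b}$ and has $j$ free dimensions, and suppose that $\|\sigma\|+(j+1)\delta\le K$. Then for every non-free $i$ and every $\theta$, some $\sigma'\supseteq\sigma$ with $\|\sigma'\|\le\|\sigma\|+(j+1)\delta$ shows a witness for $(s,i,\theta)$.*

*Proof.* We use induction on $j$. If $j=0$, the only point of the slice is a witness, and (P2) determines its value at cost $q$.

Let $j\ge1$, choose a free dimension $h$, and put $R=\|\sigma\|+(j+1)\delta-q$. For $a_h\le t\le b_h$ we define three families. Each consists of pictures of size at most $q$ and radius at most $R$.

- $\mathcal U_t$ contains those that show that some point of $L_{s[t]}\cap L_{a,b}$ is in $\mathrm{Up}(f_s)$.
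- $\mathcal D_t$ contains those that show that some point of $L_{s[t]}\cap L_{a,b}$ is in $\mathrm{Down}(f_s)$.
- $\mathcal W_t$ contains those that show a witness for $(s[t],i,\theta)$.

Call $t$ *good* if there are members of $\mathcal U_t$, $\mathcal D_t$, and $\mathcal W_t$ that are consistent with each other and with $\sigma$.

*A good value suffices.* Let $x$, $y$, and $z$ be the points shown by these three members, respectively. By (P1), the union of the three members with $\sigma$ has size at most $\|\sigma\|+3q\le R$ and radius at most $R$.

Suppose that $z\in\mathrm{Up}(f_{s[t]})$ and $f(z)_i\ge\theta$. Extend the union to determine $f(x\vee z)$, so that its norm is at most $R+q$. By (M) we have $f(x\vee z)\succeq f(x)\vee f(z)$. The right-hand side is at least $x\vee z$ in each free dimension of $s[t]$. It is at least $t$ in dimension $h$, because of $x$, and at least $\theta$ in dimension $i$, because of $z$. So $x\vee z$ is a witness for $(s,i,\theta)$. In the other case, $y\wedge z$ is a witness by the symmetric argument.

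*A good value exists.* Suppose that no value is good. Then, for any $t$, we can kill one of $\mathcal U_t$, $\mathcal D_t$, and $\mathcal W_t$ by extending the current picture at cost $12q^2$. To do so, first apply Lemma 5 to $\mathcal W_t$ and the family of consistent unions $U\cup D$ with $U\in\mathcal U_t$ and $D\in\mathcal D_t$. If the latter family dies, apply Lemma 5 again to $\mathcal U_t$ and $\mathcal D_t$.

Starting from $\sigma$, run a binary search over $\{a_h,\dots,b_h\}$, killing one family at each value $t$ that is tested. Stop if $\mathcal W_t$ dies. Continue strictly below $t$ if $\mathcal U_t$ dies, and strictly above $t$ if $\mathcal D_t$ dies. There are at most $q+1$ tests, so the final picture $\tau$ has norm at most $\|\sigma\|+24q^3$. In particular,
$$\|\tau\|+j\delta+q\le R. \tag{1}$$

The search can end in four ways. In each case we construct an extension of $\tau$ that shows the defining property of a dead family, and that has norm at most $R$ by (1). By (P3), this extension contains a member of the family. That member is consistent with $\tau$, which is a contradiction.

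1. Some $\mathcal W_t$ is dead. Apply the induction hypothesis to $\tau$ and $(s[t],i,\theta)$.
2. $\mathcal U_{a_h}$ is dead. Extend $\tau$ to determine $f(x)$, where $x$ is the least point of $L_s\cap L_{a,b}$. By (M) we have $f(x)\succeq f(a)\succeq a$. Since $x$ agrees with $a$ in the free dimensions, $x\in\mathrm{Up}(f_s)$.
3. $\mathcal D_{b_h}$ is dead. This is symmetric to case 2.
4. Both $\mathcal D_t$ and $\mathcal U_{t+1}$ are dead for some $t$. Apply the induction hypothesis to $\tau$ and $(s[t+1],h,t+1)$, and then apply (O).

So a good value exists. ∎

**The outer problem.** Let $a$ and $b$ be the least and greatest points of $L$, and extend $\rho$ to determine $f(a)$ and $f(b)$. Then $a\in\mathrm{Up}(f)$ and $b\in\mathrm{Down}(f)$.

While $a\ne b$, choose a dimension $h$ with $a_h<b_h$, and put $t=\lfloor(a_h+b_h)/2\rfloor$. Let $s$ be the slice in which every dimension is free. Apply Lemma 7 to $(s[t+1],h,t+1)$, and then apply (O). This either gives a point $x\in\mathrm{Up}(f)$ with $x_h=t+1$, which replaces $a$, or a point $x-e_h\in\mathrm{Down}(f)$, which replaces $b$.

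There are at most $k\lceil\log n\rceil\le q$ iterations, and each costs at most $k\delta+q$. The total cost is at most $2q+q(26q^4+q)\le30q^5$, so all of these pictures are legal. At the end, $a=b$ is a fixed point.

**The adversary.** Consider a reduction of complexity $q$, where $32q^6<N$. Start with the picture that contains only the trunk. Answer each query node using (P2), and each oracle node using the argument above. We reach a leaf with a picture of norm at most $30q^6$.

Let $x$ be the output at this leaf, and use (P2) to assign $S(x)$ and $P(x)$. Now $x$ is isolated, or has an incoming and an outgoing edge, or is the start of the trunk. So $x$ is not a solution in any completion of the picture, while all of the answers given to the reduction are valid in every completion. This proves our first theorem.

**Theorem 8.** *Every black-box reduction from EOPL instances of size $m$ to Tarski has complexity $\Omega(2^{m/12})$.*

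## 4 Following a Faulty Line

We now define the problem that will separate Tarski from UEOPL, and we reduce it to Tarski.

**Majority lines.** Fix $\ell\ge2$ and $d\ge1$. Let $T=\ell^d$ and $W=4T$, and let $\Lambda=\{0,\dots,W-1\}$ be a set of *labels*.

A *table* is a map $A:\{0,\dots,T-1\}\times\Lambda\to\Lambda\cup\{\bot\}$, and each of its entries is a variable. It is *honest with exit $v$* if there are labels $y_0=0,y_1,\dots,y_T=v$ such that $A(j,y_j)=y_{j+1}$ for all $j<T$, and all other entries are $\bot$.

**Definition 9 (MajorityLine).** The input consists of bits $C(i,u)$ for $0\le i\le T$ and $u\in\Lambda$, and tables $A_{i,u,c}$ for $0\le i<T$, $u\in\Lambda$, and $c\in\{1,2,3\}$. It is promised that there are labels $v_0=0,v_1,\dots,v_T$ such that:

- $C(i,u)=1$ if and only if $u=v_i$;
- for each $i<T$, at least two of the three tables $A_{i,v_i,c}$ are honest with exit $v_{i+1}$.

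The task is to find $v_T$.

Nothing is promised about the third table, and it may be a different table for each $i$.

**Gadgets.** A *gadget* is a pair of order preserving maps $f:L\to L$ and $r:L\to\{0,1\}$. It *computes* the bit $b$ if $r(x)=b$ at every fixed point $x$ of $f$. The *constant gadget* for $b$ has $f\equiv0$ and $r\equiv b$.

Our gadgets depend on the MajorityLine input, and they are order preserving for every input, even one that violates the promise. The *cost* of a gadget is the number of queries needed to evaluate $f$ and $r$ at one point. We write $[\phi]$ for the truth value of $\phi$.

**Lemma 10.** *Let $G_0,\dots,G_M$ be gadgets of dimension $k$ and width $n$, where $G_0$ and $G_M$ are the constant gadgets for $1$ and $0$. For every predicate $\beta$, the following objects of width $(M+1)n$ exist.*

1. *An order preserving map $F$ of dimension $2k+1$, evaluated by evaluating two of the gadgets.*
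2. *A gadget $G$ of dimension $4k+2$, evaluated by evaluating four of the gadgets.*

*Suppose that for some $0\le t^*<M$, each $G_t$ computes $[t\le t^*]$. Then every fixed point of $F$ has first coordinate $t^*$, and $G$ computes $\beta(t^*)$. If moreover $G_{t^*}$ and $G_{t^*+1}$ are constant gadgets, then $F$ has a unique fixed point.*

*Proof.* Write $G_t=(f_t,r_t)$. For $x\in\{0,\dots,(M+1)n-1\}^k$, let $\pi_t(x)$ be the point $x-tn\mathbf 1$ with each coordinate clamped to $\{0,\dots,n-1\}$. Define
$$F_t(x)=tn\mathbf 1+f_t(\pi_t(x)),\qquad R_t(x)=r_t(\pi_t(x)).$$
Both maps are order preserving in $x$. If $t<t'$, then $F_t(x)\preceq F_{t'}(x')$ for all $x$ and $x'$.

For $0\le z<M$, let $t_0$ and $t_1$ be the even and odd members of $\{z,z+1\}$, and put
$$F(z,x^0,x^1)=\big(z-1+R_{t_0}(x^0)+R_{t_1}(x^1),\ F_{t_0}(x^0),\ F_{t_1}(x^1)\big).$$
Larger values of $z$ are first clamped to $M-1$. The first output coordinate lies in $\{0,\dots,M-1\}$, because $R_0\equiv1$ and $R_M\equiv0$.

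The map $F$ is order preserving in $x^0$ and $x^1$. When $z$ increases by one, the index $z$ is replaced by $z+2$, and the index $z+1$ is kept. So the last two outputs do not decrease, and the first changes by $1+R_{z+2}(x)-R_z(x)\ge0$, where $x$ is $x^0$ or $x^1$. Hence $F$ is order preserving.

At a fixed point of $F$, the point $\pi_{t_c}(x^c)$ is a fixed point of $f_{t_c}$ for $c=0,1$. The first coordinate therefore gives $[z\le t^*]+[z+1\le t^*]=1$, and so $z=t^*$. If the two gadgets in use are constant, then $x^0$ and $x^1$ are also determined.

For $G$, let $\bar y$ be the greatest point of the lattice minus $y$. We use the order preserving map $(x,y)\mapsto(F(x),\overline{F(\bar y)})$. Let $z$ and $z'$ be the first coordinates of $x$ and $\bar y$. Let $r$ be $1$ if $z>z'$, be $0$ if $z<z'$, and be $\beta(z)$ if $z=z'$. This is non-decreasing in $z$ and non-increasing in $z'$, so it is order preserving in $(x,y)$. At a fixed point we have $z=z'=t^*$. ∎

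**Following a line.** A *route* has two components:

- a test for each pair $(j,y)$ with $1\le j\le T$ and $y\in\Lambda$, which takes one query;
- a gadget $H_0(j,y,\beta)$ for each $0\le j<T$, each $y\in\Lambda$, and each predicate $\beta$ on $\Lambda$.

The route is *sound* for labels $y_0=0,y_1,\dots,y_T$ if $(j,y)$ passes its test exactly when $y=y_j$, and each $H_0(j,y_j,\beta)$ computes $\beta(y_{j+1})$.

**Lemma 11.** *Consider a route whose gadgets have dimension $k$, width $n$, and cost at most $c$. For every $\beta$ there is a gadget that computes $\beta(y_T)$ whenever the route is sound. There is also an order preserving map that, whenever the route is sound, has a unique fixed point, from which $y_T$ can be read. Both have dimension less than $4^d(k+1)$, width $(W^\ell+1)^dn$, and cost at most $4^d(c+3\ell)$.*

*Proof.* For $e=1,\dots,d$, and each multiple $j<T$ of $\ell^e$, we build a gadget $H_e(j,y,\beta)$. When the route is sound and $y=y_j$, it will compute $\beta(y_{j+\ell^e})$.

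Put $M=W^\ell$ and $g=\ell^{e-1}$. Write each $t<M$ in base $W$ as $(u_1,\dots,u_\ell)$, most significant digit first, and put $u_0=y$. Say that $t$ *passes* if $(j+hg,u_h)$ passes its test for all $1\le h\le\ell$. For $0<t<M$, define $G_t$ as follows.

- If $t$ passes, then $G_t$ is the constant gadget for $1$.
- Otherwise, if $t-1$ passes, then $G_t$ is the constant gadget for $0$.
- Otherwise, let $h$ be the first digit of $t$ that fails its test, and let
$$G_t=H_{e-1}\big(j+(h-1)g,\ u_{h-1},\ v\mapsto[u_h<v]\big).$$

Let $H_e(j,y,\beta)$ be the gadget of Lemma 10, with the predicate that applies $\beta$ to the last digit.

Suppose that the route is sound and $y=y_j$. Only the number $t^*$ with digits $(y_{j+g},\dots,y_{j+\ell g})$ passes. In the third case above, $h$ is the first digit at which $t$ and $t^*$ differ, and $u_{h-1}=y_{j+(h-1)g}$. By induction, $G_t$ computes $[u_h<y_{j+hg}]=[t\le t^*]$. The first two cases also compute $[t\le t^*]$, so Lemma 10 applies.

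The required gadget is $H_d(0,0,\beta)$. The required map is the map $F$ used in its construction, whose fixed point is unique because $G_{t^*}$ and $G_{t^*+1}$ are constant.

Identifying $G_t$ takes at most $2\ell$ queries. So the dimensions and costs satisfy $k_e=4k_{e-1}+2$ and $c_e\le4(c_{e-1}+2\ell)$. Hence $k_e+1$ and $c_e+3\ell$ grow by a factor of at most four at each level. ∎

**Taking majorities.** We apply Lemma 11 twice.

First, each table $A=A_{i,u,c}$ defines a route. The test for $(j,y)$ is $A(j,y)\ne\bot$ if $j<T$, and $C(i+1,y)=1$ if $j=T$. The gadget $H_0(j,y,\beta)$ is the constant gadget for $\beta(A(j,y))$, where $\beta(\bot)=0$. It has dimension, width, and cost one. If $A$ is honest with exit $v_{i+1}$, then this route is sound, and Lemma 11 gives a gadget that computes $\beta(v_{i+1})$.

Next, for each $i$, $u$, and $\beta$, take the product of the gadgets for $c=1,2,3$, and let $r$ be the majority of their three outputs. This is again a gadget. If $u=v_i$, then at every fixed point at least two of the outputs equal $\beta(v_{i+1})$. So the product computes $\beta(v_{i+1})$, regardless of the fixed points of the third factor.

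These products, together with the tests $C(i,u)=1$, form a route that is sound for $v_0,\dots,v_T$. The products have dimension less than $6\cdot4^d$ and cost at most $12\ell\cdot4^d$. A second application of Lemma 11 gives the following theorem.

**Theorem 12.** *Each MajorityLine input defines an order preserving map of dimension at most $6\cdot16^d$, width $(W^\ell+1)^{2d}$, and cost at most $15\ell\cdot16^d$. If the promise holds, then this map has a unique fixed point, from which $v_T$ can be read.*

## 5 Tarski Does Not Reduce to UEOPL

We now show that a call to UEOPL can be answered without revealing the exit of the current three tables. The adversary will corrupt one of the tables to create a solution of type (U).

**Rigid families.** Suppose that the variables are divided into blocks, and let $\mu$ be a distribution on assignments under which the blocks are independent. A family $\mathcal C$ of partial assignments is *rigid* if it has the following property. Whenever $w$ and $w'$ are in the support of $\mu$ and differ in at most one block, any two distinct members $D\subseteq w$ and $D'\subseteq w'$ of $\mathcal C$ are inconsistent.

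Nothing is required when $w$ and $w'$ differ in two blocks. The next lemma, proved in Appendix B, shows that the members of such a family are nevertheless easy to find.

**Lemma 13.** *Suppose that there are three blocks, and that $\mathcal C$ is rigid and its members assign at most $s$ variables each. For every $0<\varepsilon<1$, there is a randomized algorithm that makes $O(s^4/\varepsilon^{14})$ queries to $w\sim\mu$ and only outputs members contained in $w$. The probability that $w$ contains a member but none is output is at most $\varepsilon$.*

**One oracle call.** A *world* is a triple of honest tables with exit $0$. We regard each table as a block. In a *random world*, the labels $y_1,\dots,y_{T-1}$ of all three tables are uniform and independent.

A partial assignment to three tables is *safe* if every entry $A(T-1,y)$ that it assigns is $\bot$. It is *admissible* if it is safe and agrees with some world on at least two of the tables. For every label $v$, an admissible assignment extends to three tables of which at least two are honest with exit $v$.

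The following routine fact is proved in Appendix C.

**Lemma 14.** *If an algorithm makes fewer than $T$ queries to a random world, then its answers form a safe assignment with probability at least $2/3$.*

**Lemma 15.** *There is a constant $\gamma>0$ such that the following holds for $q\le\gamma T^{1/19}$. For every UEOPL instance of size at most $q$, given by trees of depth at most $q$ over three tables, some admissible assignment shows a solution.*

*Proof.* Suppose that no admissible assignment shows a solution. Let $m\le q$ be the size of the instance. Say that $x$ *covers* $p$ if $V(x)\le p<V(S(x))$. Definition 2 gives the following facts.

- (a) The point $0$ covers $0$ or is a solution. No point covers $2^m-1$.
- (b) If $x$ covers $p$, then one of $x$ and $S(x)$ covers $p+1$ or is a solution.
- (c) Two distinct points that cover $p$ form a solution of type (U).

To see (b), suppose that $x$ does not cover $p+1$ and is not a solution. Then $y=S(x)$ satisfies $V(y)=p+1$ and $P(y)=x\ne y$. If $y$ is not a solution, then $S(y)\ne y$ and $V(S(y))>V(y)$, so $y$ covers $p+1$.

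For each $x$, consider the tree of depth $3q$ that evaluates $S(x)$, $V(x)$, and $V(S(x))$. Let $\mathcal C_p$ contain the safe branches of these trees on which $x$ covers $p$.

We claim that $\mathcal C_p$ is rigid. Let $D$ and $D'$ be distinct members contained in worlds that differ in at most one table. If they come from the same $x$, then they are distinct branches of one tree, and so they are inconsistent. Suppose that they come from different points and are consistent. Then $D\cup D'$ is safe, and it agrees with a world on two tables. So it is admissible, and by (c) it shows a solution. This contradicts our assumption, which proves the claim.

Now run the following algorithm on a random world $w$.

1. Evaluate the functions needed to check (a). Put $p_0=0$ and $p_1=2^m-1$.
2. While $p_1>p_0+1$, let $p=\lfloor(p_0+p_1)/2\rfloor$. Apply Lemma 13 to $\mathcal C_p$ with $\varepsilon=1/(4q)$. If it finds a member then put $p_0=p$, and otherwise put $p_1=p$.
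3. Take the point that was found to cover $p_0$, and evaluate the functions needed to check (b).

The algorithm stops early if it finds a solution. In Step 2 we use the distribution of $w$ conditioned on all answers so far. The three tables are still independent under this distribution, and $\mathcal C_p$ is still rigid.

Step 2 has at most $q$ iterations, so the algorithm makes $O(q^{19})$ queries. This is less than $T$ when $\gamma$ is small enough. With probability at least $1-1/3-1/4>0$, its answers are safe and no application of Lemma 13 misses a member. Fix such a run.

The answers in this run are admissible, so they do not show a solution. Hence Step 3 finds a point that covers $p_0+1=p_1$, on a safe branch. This means that $w$ contains a member of $\mathcal C_{p_1}$. But $p_1$ is either $2^m-1$, or a value for which Step 2 correctly reported that $w$ contains no member. This is a contradiction. ∎

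**The adversary.** Consider a reduction of complexity $q\le\gamma T^{1/19}$ from MajorityLine to UEOPL. We may take $\gamma$ small enough that $q<T$ and $5q^2+1<W$.

The adversary works in stages, beginning with stage $0$. At stage $i$, it has chosen $v_0,\dots,v_i$, set $C(j,v_j)=1$ for $j\le i$, and filled in the tables $A_{j,v_j,c}$ for $j<i$. The three tables $A_{i,v_i,c}$ are *current*. All remaining variables are provisionally $0$ or $\bot$. The adversary also keeps a list of *recorded* variables, whose values will never change, and none of which belongs to a current table.

At an oracle node, substitute the present values for all variables outside the current tables, and apply Lemma 15. This gives an admissible assignment $\sigma$ that shows a solution, and the adversary returns that solution. Verifying it involves at most five function values. The adversary records the at most $5q$ variables outside the current tables that are read in computing them.

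At a query node, let $\sigma$ be empty, and record the queried variable if it is outside the current tables.

In either case, the adversary then moves to the next stage. It chooses $v_{i+1}$ so that neither $C(i+1,v_{i+1})$ nor any entry of a table $A_{i+1,v_{i+1},c}$ has been recorded. This is possible because each recorded variable excludes at most one label. It sets $C(i+1,v_{i+1})=1$, and extends $\sigma$ so that two of the current tables are honest with exit $v_{i+1}$. At a query node it now returns the value of the queried variable, which will never change again.

The reduction reaches a leaf by stage $q<T$. The adversary completes the remaining stages with $\sigma$ empty, and chooses $v_T$ to differ from the output at the leaf. The resulting input satisfies the promise, and every answer given to the reduction is valid for it. So we have shown the following.

**Theorem 16.** *Every black-box reduction from MajorityLine to UEOPL has complexity $\Omega(T^{1/19})$.*

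**Choosing the parameters.** Let $k$ be large and let $n\ge2^k$. Put $d=\lfloor\log_{16}(k/6)\rfloor$ and $\ell=\lfloor\sqrt{\log n}\rfloor$.

The map of Theorem 12 has dimension at most $k$. Since $d\le\log\log n$, the logarithm of its width is $O(d^2\ell\log\ell)\le\log n$. Extend it to $\{0,\dots,n-1\}^k$ by clamping its argument and sending unused coordinates to $0$. This keeps it order preserving, and keeps its fixed point unique. Its cost is at most $3(\log n)^{3/2}$.

A reduction of complexity $q$ from Tarski to UEOPL therefore gives a reduction of complexity $3q(\log n)^{3/2}$ from MajorityLine to UEOPL. Since $T=\ell^d=(\log n)^{\Omega(\log k)}$, Theorem 16 implies our second main result.

**Theorem 17.** *For all sufficiently large $k$ and all $n\ge2^k$, every black-box reduction from Tarski on $\{0,\dots,n-1\}^k$ to UEOPL has complexity $(\log n)^{\Omega(\log k)}$. This holds even if the reduction is only required to work for order preserving functions with a unique fixed point.*

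**Rescaled classes.** The standard complete problems for PPAD and PLS are End-of-Line and Sink-of-DAG. EOPL reduces to them on the same set of points, by discarding $V$ or $P$, respectively. So Theorem 8 applies to them as well.

For a problem $X$ and a function $m(N)\le N$, let $X_m$ be the problem whose $N$th instance set consists of the instances of $X$ of size $m(N)$. Call a reduction *efficient* if its complexity is polynomial in $N$. For Tarski, $N$ is the size of the instance.

**Corollary 18.** *Let $X$ be UEOPL, EOPL, End-of-Line, or Sink-of-DAG. There is no function $m$ for which Tarski and $X_m$ have efficient black-box reductions to each other.*

*Proof.* For UEOPL this follows from Theorem 17 with $n=2^k$. Let $X$ be one of the other problems. If $m(N)=O(\log N)$, then $X_m$ can be solved with polynomially many queries. An efficient reduction from Tarski to $X_m$ would then solve Tarski with polynomially many queries, contradicting Theorem 17. Otherwise $2^{m(N)/12}$ is not bounded by any polynomial, and by Theorem 8 there is no efficient reduction from $X_m$ to Tarski. ∎

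## 6 Conclusion

In the black-box model, Tarski is not contained in UEOPL even under Turing reductions, and it is not hard for CLS at any non-trivial scale. In particular, the assumption on UEOPL that underlies the time lower bound of [BFHS26] cannot be replaced, by a black-box reduction, with an exponential-time hypothesis for CLS, PPAD, or PLS.

Our results are separations, and they concern deterministic black-box reductions. We have not identified a class for which Tarski is complete. Section 4 shows that such a class must be able to follow lines with faults, and Section 3 shows that it cannot follow one line among many. Is there a natural class with these properties? Do the two theorems extend to randomized reductions? Finally, relative to a random oracle, is Tarski easy like UEOPL, or hard like EOPL [FGG+26]?

## A Proof of Lemma 4

For (P1), the union can only fail to be a picture if some vertex has two outgoing edges, has two incoming edges, or is both isolated and on an edge. In each case the two pictures give different values to $S$ or to $P$ at that vertex. The claims about size and radius are immediate.

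For (P2), let $S(x)$ or $P(x)$ be unassigned. If $x$ lies on no edge, declare it isolated. Otherwise, $x$ is the last vertex of the trunk or an endpoint of a non-trunk edge, so its layer is within $\|\rho\|\le N-2$ of $N$. In each layer, the picture mentions at most $\|\rho\|+1<N$ vertices. We can therefore add an edge from $x$ to an unmentioned vertex of the next layer, or to $x$ from an unmentioned vertex of the previous layer, as required. The size and the radius each increase by at most one.

For (P3), keep the trunk, and for each variable on the branch keep the edge or isolated vertex that assigns it. ∎

## B Proof of Lemma 13

We prove the statement for $h$ blocks by induction on $h$, and write $Q_h(\varepsilon)$ for the number of queries. The case $h=0$ is trivial, with $Q_0=0$. By rigidity, each assignment in the support of $\mu$ contains at most one member of $\mathcal C$. Let $\Gamma$ be the set of assignments that contain one.

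Write $w=(u,z)$, where $z$ is the last block. Fix a value $z^*$ in the support of the last block. Take the members of $\mathcal C$ that agree with $z^*$, and restrict them to the first $h-1$ blocks. The resulting family is rigid, since two members that agree with $z^*$ can only disagree on the other blocks.

**The algorithm.** Put $\varepsilon'=\varepsilon^2/2$, and perform $R=\lceil2(s+1)/\varepsilon^2\rceil$ rounds of the following.

1. Sample $z^*$ from the distribution of the last block, conditioned on the answers received from $z$ so far.
2. Run the algorithm for $h-1$ blocks on $u$, using the family for $z^*$, error $\varepsilon'$, and fresh randomness. If it finds a member of that family, then we know the member $D$ of $\mathcal C$ contained in $(u,z^*)$.
3. If $D$ was found, query in $z$ all variables of $D$ that belong to the last block. If the answers agree with $D$, then we have *succeeded*.

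At the end, output the member found in a successful round, if there was one.

**Correctness.** Condition on $u$ and on the history before round $r$. Then $z$ and $z^*$ are independent and identically distributed. This has two consequences.

First, $(u,z^*)$ has distribution $\mu$ overall. So Step 2 misses an existing member with probability at most $\varepsilon'$ in each round.

Second, if $g_r$ is the conditional probability that $(u,z)\in\Gamma$, then both $(u,z)$ and $(u,z^*)$ lie in $\Gamma$ with conditional probability $g_r^2$.

Suppose that both lie in $\Gamma$, and that Step 2 does not miss. If their members are equal, then the round succeeds. Otherwise, by rigidity, the two members disagree on some variable. This variable is in the last block and has not been queried, since $z$ and $z^*$ agree on all queried variables. So Step 3 queries a new variable of the member contained in $(u,z)$. Hence there are at most $s+1$ such rounds up to and including the first success.

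Let $I_r$ be the indicator of the event that no round before round $r$ has succeeded. We have shown that
$$\sum_{r=1}^R\mathbb E[I_rg_r^2]\le s+1+R\varepsilon'.$$
Let $\eta$ be the probability that $w\in\Gamma$ and no round succeeds. For each $r$ we have $\eta\le\mathbb E[I_rg_r]$, and so $\eta^2\le\mathbb E[I_rg_r^2]$ by the Cauchy–Schwarz inequality. Summing over $r$ gives $\eta^2\le(s+1)/R+\varepsilon'\le\varepsilon^2$.

**Query complexity.** We have $Q_h(\varepsilon)\le R\,(Q_{h-1}(\varepsilon^2/2)+s)$. This gives $Q_1=O(s^2/\varepsilon^2)$, then $Q_2=O(s^3/\varepsilon^6)$, and finally $Q_3=O(s^4/\varepsilon^{14})$. ∎

## C Proof of Lemma 14

We may fix the randomness of the algorithm. The *frontier* of a table is the largest $j$ such that $A(0,y_0),\dots,A(j-1,y_{j-1})$ have all been queried. A query to $A(j,y)$ is *lucky* if $j$ is beyond the frontier and $y=y_j$.

Before the first lucky query, all that is known about a label $y_j$ beyond the frontier is that it avoids a set of fewer than $T$ labels, and it is uniform on the remaining labels. So each query is the first lucky one with probability at most $1/(W-T)=1/(3T)$. With probability at least $2/3$, no query is lucky.

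In that case each query advances a frontier by at most one. Reading an entry $A(T-1,y_{T-1})$ would then take at least $T$ queries, and so the answers are safe. ∎
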